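\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Claim}[theorem]{Claim}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A barrier for Lawlor necks]{A barrier proof of the uniqueness of Lawlor necks among stationary integral cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

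\begin{document}

\begin{abstract}
Let $P,Q\subset\R^{2n}$, $n\ge2$, be transverse oriented $n$-planes for which the Lawlor--Nance angle criterion is an equality. X.~Li and Z.~Wang showed that a stationary integral cycle asymptotic to $[P]+[Q]$ is, up to translation, either this pair of planes or a Lawlor neck. We give a shorter proof. For $n\ge 3$, one explicit barrier and the weak maximum principle place every point of the cycle on $P\cup Q$ or on a Lawlor neck.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $P,Q$ be transverse oriented $n$-planes in $\R^{2n}$, $n\geq2$. In a suitable orthonormal basis $e_1,\dots,e_n,f_1,\dots,f_n$, their unit $n$-vectors are
\[
 \xi_P=e_1\wedge\dots\wedge e_n,\qquad
 \xi_Q=\bigwedge_{j=1}^n(\cos\theta_j\,e_j+\sin\theta_j\,f_j),
\]
with $0<\theta_1\le\dots\le\theta_n\le\pi-\theta_{n-1}$. By the angle criterion of Nance \cite{Nance} and Lawlor \cite{Lawlor}, the cycle $[P]+[Q]$ minimizes area exactly when $\theta_n\le\theta_1+\dots+\theta_{n-1}$. In the borderline case
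\begin{equation}\label{eq:angle}
 \theta_n=\theta_1+\dots+\theta_{n-1},
\end{equation}
it is the blow-down of a family of smooth special Lagrangian submanifolds, the \emph{Lawlor necks}. These are recalled in Section~\ref{sec:two} for $n=2$ and in Section~\ref{sec:barrier} for $n\ge3$.

Imagi, Joyce and Oliveira dos Santos \cite{IJS} used Floer theory to characterize the necks among smooth exact special Lagrangians. Y.~Li and Sz\'ekelyhidi \cite{LS} extended this to certain singular limits of exact Lagrangians. Lee \cite{Lee} dropped the Lagrangian hypothesis for smooth submanifolds with $H^1=0$, and for all stationary integral cycles when $\theta_1=\dots=\theta_{n-1}=\pi/n$. The general result below is due to X.~Li and Z.~Wang. It has since been applied to Lagrangian mean curvature flow in \cite{CQZ}.

\begin{theorem}[{\cite[Theorem 1.1]{LW}}]\label{thm:main}
Let $n\ge2$, and let $P,Q\subset\R^{2n}$ be transverse oriented $n$-planes for which \eqref{eq:angle} holds. Write $\eta_R(z):=z/R$. If $T$ is a stationary integral $n$-cycle in $\R^{2n}$ with
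\begin{equation}\label{eq:blowdown}
 (\eta_R)_\#T\to[P]+[Q],\qquad (\eta_R)_\#|T|\to|P|+|Q|\qquad\text{as }R\to\infty,
\end{equation}
locally as currents and as varifolds respectively, then a translate of $T$ equals either $[P]+[Q]$ or $[\cL]$ for a Lawlor neck $\cL$ asymptotic to $[P]+[Q]$.
\end{theorem}

The purpose of this note is to give a simpler proof of this theorem.

\subsection{Sketch of the proof}
Choose linear symplectic coordinates $(x,y)$ in which $P=\{y=0\}$ and $Q=\{x=0\}$. As in \cite{Lee,LW}, the first step is to show that $T$ is special Lagrangian and that, after a translation, $|x||y|=O(|z|^{2-n})$ on $\spt T$. For $n=2$ a Liouville argument then finishes the proof.

Let $n\ge3$ and fix any Lawlor neck $\cL$. It has the form $\{(a(s)u,b(s)u):s\in\R,\ u\in\Sph^{n-1}\}$ with positive diagonal matrices $a(s),b(s)$. It is a gradient graph in two ways,
\[
 \cL=\{2y=DU(x)\}=\{2x=DV(y)\}.
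\]
Our barrier is the gap in the Legendre duality between the two potentials,
\[
 H(x,y):=U(x)+V(y)-2x\cdot y .
\]
It is subharmonic on every special Lagrangian, and $\limsup H\le0$ as $|x||y|\to0$. So $H\le0$ on $T$ and on \emph{every dilate} of $T$. On the other hand, each point outside $P\cup Q$ has a dilate of the form $(a(s)u,b(s)v)$ with unit vectors $u,v$, and there $H$ is a sum of squares:
\[
 H\big(a(s)u,b(s)v\big)=\sum_j a_j(s)b_j(s)(u_j-v_j)^2 .
\]
Hence $u=v$, and away from $P\cup Q$ the cycle lies in the $(n+1)$-dimensional cone $\bigcup_{\lambda>0}\lambda\cL$. Two special Lagrangian planes in an $(n+1)$-dimensional space coincide, so $T$ is tangent to the leaves $\lambda\cL$. The theorem then follows from the constancy theorem.

\subsection{Relation to earlier proofs}
Two ideas come from \cite{LW}. One is the trace inequality, which is related to Yuan's convexity lemma \cite{Yuan}. The other is that a Lawlor neck is a global gradient graph whose potential yields a subharmonic function. Indeed $V-x\cdot y$ is the comparison function of \cite[Section 5]{LW}.

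What is new is the symmetric barrier $H$, the sum-of-squares identity, and their use at all scales at once. This removes the following steps of \cite{LW}:
\begin{itemize}
 \item the partial regularity of $T$, the connectedness of its regular part, and the strong maximum principle;
 \item the expansion of the Lagrangian potentials of the ends, and the two flux computations for their leading coefficients;
 \item the choice of a neck with matching coefficients, and its asymptotic comparison with $T$;
 \item the equality case of the trace inequality. The inequality itself is deduced here in a few lines from Wirtinger's inequality.
\end{itemize}
The calibration step and the Liouville argument for $n=2$ are adapted from Lee \cite{Lee}. In the symmetric case Lee also confines $T$ to a cone, using the moment map of $SO(n)$. The general notion of a function that is subharmonic on all calibrated submanifolds is due to Harvey and Lawson \cite{HL09}.

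No result of \cite{Lee} or \cite{LW} is assumed below. Apart from textbook facts, we quote only the special Lagrangian calibration \cite{HL82}, Lawlor's construction \cite{Lawlor}, and the Allard--Almgren theorem \cite{AA}. All three are also used in \cite{LW}.

\section{Preliminaries}

Our notation follows \cite{Simon}. An integral $n$-cycle $T$ is an integer rectifiable current of locally finite mass with $\partial T=0$. We write $|T|$, $\|T\|$ and $\xi_T$ for its varifold, mass measure and orientation, and $\nabla_T$, $\Div_T$ for derivatives along its approximate tangent planes. It is \emph{stationary} if $\int\Div_TX\,d\|T\|=0$ for every smooth vector field $X$ whose support meets $\spt T$ in a compact set.

For a quadratic form $q$ and a plane $E$ with orthonormal basis $\{v_k\}$, put $\tr_Eq:=\sum_kq(v_k)$. The position vector field is denoted by $Z$.

\subsection{Coordinates adapted to the planes}
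Identify $\R^{2n}$ with $\C^n$ by taking $e_1,\dots,e_n$ as the standard basis, with $ie_j=f_j$ for $j<n$ and $ie_n=-f_n$. Put $\phi_j:=\theta_j$ for $j<n$ and $\phi_n:=\pi-\theta_n$. Then $\phi_j>0$, and \eqref{eq:angle} gives
\[
 \phi_1+\dots+\phi_n=\pi,\qquad \xi_Q=-\,e^{i\phi_1}e_1\wedge\dots\wedge e^{i\phi_n}e_n .
\]
Let $\omega(v,v'):=\langle iv,v'\rangle$, $\Omega:=dz_1\wedge\dots\wedge dz_n$ and $\varphi:=\re\Omega$. By \cite{HL82}, $\varphi(\xi)\le1$ for each unit simple $n$-vector $\xi$, with equality exactly when $\xi$ is Lagrangian and $\Omega(\xi)=1$. Thus $\varphi$ calibrates $P$ and $Q$. We call a plane \emph{special Lagrangian} if $\varphi$ calibrates one of its orientations.

Given a unit simple $(n-1)$-vector $\tau$, define $N_\tau\in\C^n$ by $\langle v,N_\tau\rangle=\varphi(v\wedge\tau)$. Then $|N_\tau|\le1$, so every unit vector $\nu$ satisfies
\begin{equation}\label{eq:N}
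 |\nu-N_\tau|^2\le2\big(1-\varphi(\nu\wedge\tau)\big).
\end{equation}
In particular, \emph{two special Lagrangian planes that share an $(n-1)$-plane coincide}, since both are spanned by that plane $\tau$ and $N_\tau$.

Finally, define real linear coordinates $x,y\in\R^n$ by
\begin{equation}\label{eq:xy}
 z_j=x_j+(\cot\phi_j+i)\,y_j .
\end{equation}
Then $P=\{y=0\}$, $Q=\{x=0\}$ and $\omega=\sum_jdx_j\wedge dy_j$. We set
\[
 W:=\C^n\setminus(P\cup Q)=\{x\ne0,\ y\ne0\}.
\]
The symbols $|x|$, $|y|$ and $x\cdot y$ refer to the standard inner product of $\R^n$. Gradients and traces on $\C^n$ always refer to the original Euclidean metric.

\subsection{The cycle is calibrated}
The next lemma follows \cite[Section 3]{Lee}; see also \cite[Theorem 7.1]{EFM}. The proof uses smoothness of $T$ only near infinity.

\begin{lemma}\label{lem:calibrated}
Let $T$ be as in Theorem~\ref{thm:main}. Then $\varphi(\xi_T)=1$ holds $\|T\|$-almost everywhere. Moreover, after a translation,
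\begin{equation}\label{eq:decay}
 |x||y|=O(|z|^{2-n})\qquad\text{as }z\to\infty\text{ in }\spt T .
\end{equation}
\end{lemma}

\begin{proof}
Write $O_\infty(|t|^\mu)$ for a function whose $k$-th derivatives are $O(|t|^{\mu-k})$ for all $k\geq0$. We use the theorem of Allard and Almgren \cite{AA} (see also \cite{Simon85}) in the following form. Suppose that a stationary integral varifold has a multiplicity one tangent cone at infinity, whose link is smooth and has only integrable Jacobi fields. Then outside a compact set the varifold is the multiplicity one normal graph, over the cone, of a function that is $O_\infty(|t|^\mu)$ for some $\mu<1$.

The link of $P\cup Q$ consists of two disjoint great spheres, and its Jacobi fields come from rotating each sphere. So outside a compact set $T$ consists of the graphs of two maps $F_E=O_\infty(|t|^\mu)$, defined on exterior domains in $E\in\{P,Q\}$ and valued in $E^\perp$. By \eqref{eq:blowdown} they are oriented like $P$ and $Q$.

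\emph{Expansion.} Let $\Gamma(t):=|t|^{2-n}$ if $n\ge3$ and $\Gamma(t):=\log|t|$ if $n=2$. If $G$ is the induced metric, the minimal surface system reads
\[
 \Delta F_E=(\delta^{jk}-G^{jk})\partial_j\partial_kF_E=O_\infty(|t|^{3\mu-4}).
\]
Hence, for any $\sigma\in(3\mu-2,1)$, $F_E$ differs by $O_\infty(|t|^\sigma)$ from a harmonic function of sublinear growth. Such a function has the form $c+d\,\Gamma+O_\infty(|t|^{1-n})$. After subtracting a constant from $F_E$, we may therefore replace $\mu$ by any number larger than $\max\{3\mu-2,\,2-n\}$. In finitely many steps we reach $3\mu-2<1-n$, and so
\[
 F_E=c_E+d_E\Gamma+O_\infty(|t|^{1-n}),\qquad c_E,d_E\in E^\perp .
\]

\emph{Decay.} Let $T_R$ be the bounded part of $T$ obtained by cutting both graphs along $|t|=R$, and let $\nu$ be its outward conormal. Stationarity, applied to constant vector fields, gives $\int_{\partial T_R}\nu=0$. Up to errors $O(|DF_E|^2)=O(R^{2-2n})$, we have $\nu=t/R+\partial_rF_E$, and the area element is that of the round sphere. Letting $R\to\infty$ gives $d_P+d_Q=0$. Since $P^\perp\cap Q^\perp=0$, both $d_P$ and $d_Q$ vanish. Move the origin to the intersection point of $c_P+P$ and $c_Q+Q$. Then $F_E=O_\infty(|t|^{1-n})$, which implies \eqref{eq:decay}.

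\emph{Calibration.} Write $\xi_T=\nu\wedge\tau$ along $\partial T_R$. Since $\Div_TZ=n$ and $d(\iota_Z\varphi)=n\varphi$, stationarity and $\partial T=0$ give
\begin{equation}\label{eq:defect}
 n\int\big(1-\varphi(\xi_T)\big)\,d\|T_R\|=\int_{\partial T_R}\langle Z,\nu-N_\tau\rangle .
\end{equation}
As $\xi_E$ maximizes $\varphi$ on the Grassmannian, along $\partial T_R$ we have
\[
 \langle\nu,\nu-N_\tau\rangle=1-\varphi(\xi_T)=O(|DF_E|^2)=O(R^{-2n}).
\]
Then $|\nu-N_\tau|=O(R^{-n})$ by \eqref{eq:N}. Also $Z=R\nu+O(R^{1-n})$. So the right side of \eqref{eq:defect} is $O(R^{-n})$, and the nonnegative integrand on the left vanishes almost everywhere.
\end{proof}

From now on $T$ is translated so that \eqref{eq:decay} holds. The following lemma will finish the proof in every dimension.

\begin{lemma}\label{lem:levels}
Let $h:\C^n\to\C$ be continuous, with zero set $P\cup Q$, and smooth on $W$. Suppose that
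\begin{enumerate}[label={\normalfont(\alph*)}]
 \item $\nabla_Th=0$ holds $\|T\|$-almost everywhere in $W$;
 \item for each $c\in h(W)$, the set $\spt T\cap\{h=c\}$ lies in a connected, properly embedded submanifold $\cL_c\subset\{h=c\}$ that is calibrated by $\varphi$ and has blow-down $[P]+[Q]$.
\end{enumerate}
Then $T=[P]+[Q]$, or $T=[\cL_c]$ for some $c$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\C\setminus\{0\})$ with $0\le\chi\le1$. Then $\chi(h)$ is smooth on $\C^n$, and $\Div_T(\chi(h)X)=\chi(h)\Div_TX$ by (a). So the weighted varifold $\chi(h)|T|$ is stationary. If $\chi=1$ near $h(z_0)$ for some $z_0\in\spt T\cap W$, this varifold has density at least $1$ at $z_0$, and hence at infinity by the monotonicity formula. The density of $T$ at infinity is $2$. Taking cutoffs with disjoint supports, we see that $h$ has at most two values on $\spt T\cap W$.

Thus $\spt T\setminus\{0\}$ lies in the union of $P\setminus\{0\}$, $Q\setminus\{0\}$ and finitely many $\cL_c$. These are disjoint, connected, and closed in $\C^n\setminus\{0\}$. The constancy theorem gives
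\[
 T=k[P]+l[Q]+\sum_cm_c[\cL_c]
\]
with integer coefficients, which are nonnegative because $\varphi$ calibrates $T$. Blowing down, we get $k+\sum m_c=l+\sum m_c=1$, and the lemma follows.
\end{proof}

\subsection{The case $n=2$}\label{sec:two}
Here $\varphi$ is the K\"ahler form of the orthogonal complex structure $I$ with holomorphic coordinates $\re z_1+i\re z_2$ and $\im z_1-i\im z_2$. So the special Lagrangian planes are the $I$-complex lines. Choose $I$-linear functions $\ell_P,\ell_Q$ with kernels $P,Q$, and put $h:=\ell_P\ell_Q$. The Lawlor necks are the conics $\cL_c:=\{h=c\}$ with $c\in\C\setminus\{0\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n=2$]
Let $g$ be $\re h$ or $\im h$. It is harmonic on every $I$-complex line, and it is bounded on $\spt T$ by \eqref{eq:decay}. For $\zeta\in C_c^\infty(\R^4)$, stationarity with $X=\zeta^2g\nabla g$ and the Cauchy--Schwarz inequality give
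\[
 \int\zeta^2|\nabla_Tg|^2\,d\|T\|\le4\int g^2|\nabla\zeta|^2\,d\|T\| .
\]
Since $T$ has quadratic area growth, logarithmic cutoffs $\zeta\to1$ make the right side tend to zero. Hence $\nabla_Th=0$ almost everywhere, and Lemma~\ref{lem:levels} applies.
\end{proof}

\section{The trace inequality from Wirtinger's inequality}

Let $L_1,L_2\subset\C^n$ be Lagrangian planes. Recall the standard normal form: there are an orthonormal basis $\{v_j\}$ of $L_1$ and angles $\alpha_j\in[0,\pi)$ such that $\{e^{i\alpha_j}v_j\}$ is an orthonormal basis of $L_2$. The numbers $e^{2i\alpha_j}$ are the eigenvalues of the unitary map obtained by reflecting in $L_1$ and then in $L_2$. The planes are transverse exactly when all $\alpha_j>0$. Therefore
\[
 \alpha(L_1,L_2):=\alpha_1+\dots+\alpha_n
\]
is continuous on the set of transverse pairs. It lies in $\pi\Z$ when both planes are special Lagrangian, and $\alpha(P,Q)=\pi$.

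For a transverse pair, define a quadratic form on $\C^n$ by
\[
 q_{L_1,L_2}(z'+z''):=\omega(z',z''),\qquad z'\in L_1,\ z''\in L_2 .
\]
The next lemma is an invariant form of the critical case of \cite[Lemma 3.1]{LW}, without its rigidity statement. The reduction by Birkhoff's theorem is taken from there. The scalar inequality \eqref{eq:scalar} is a discrete Wirtinger inequality; compare \cite{Izm}.

\begin{lemma}[Trace inequality]\label{lem:trace}
Let $L_1,L_2$ be transverse special Lagrangian planes with $\alpha(L_1,L_2)=\pi$. Then $\tr_Eq_{L_1,L_2}\le0$ for every special Lagrangian plane $E$.
\end{lemma}

\begin{proof}
With $v_j,\alpha_j$ as above and $\zeta_j\in\C$, we have
\[
 q_{L_1,L_2}\Big(\sum_j\zeta_jv_j\Big)=\sum_j(\re\zeta_j-\cot\alpha_j\im\zeta_j)\im\zeta_j .
\]
By the normal form for $(L_1,E)$, the plane $E$ has an orthonormal basis $\{e^{i\beta_k}v_k'\}$, where $\{v_k'\}$ is an orthonormal basis of $L_1$ and $\sum\beta_k\in\pi\Z$. Hence
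\[
 \tr_Eq_{L_1,L_2}=\sum_{j,k}\langle v_j,v_k'\rangle^2\,\frac{\cos(2\beta_k-\alpha_j)-\cos\alpha_j}{2\sin\alpha_j}.
\]
The matrix $(\langle v_j,v_k'\rangle^2)$ is doubly stochastic, so it is a convex combination of permutation matrices by Birkhoff's theorem \cite[Theorem II.2.3]{Bhatia}. After relabelling the $\beta_k$, it suffices to show that
\begin{equation}\label{eq:scalar}
 \sum_j\frac{\cos\alpha_j-\cos\delta_j}{\sin\alpha_j}\ge0,\qquad\text{where }\delta_j:=2\beta_j-\alpha_j .
\end{equation}

Put $t_j:=\alpha_1+\dots+\alpha_j$, so that $0=t_0<\dots<t_n=\pi$. Let $g:[0,\pi]\to\C$ be the continuous function with $g(t_j)=e^{i(\delta_1+\dots+\delta_j)}$ that solves $g''+g=0$ between these points. Explicitly,
\[
 g(t)=\frac{g(t_{j-1})\sin(t_j-t)+g(t_j)\sin(t-t_{j-1})}{\sin\alpha_j}\qquad\text{on }[t_{j-1},t_j].
\]
Integration by parts gives
\[
 \int_{t_{j-1}}^{t_j}\big(|g'|^2-|g|^2\big)=\Big[\re(\bar gg')\Big]_{t_{j-1}}^{t_j}=\frac{2(\cos\alpha_j-\cos\delta_j)}{\sin\alpha_j}.
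\]
Since $\sum\delta_j\in\pi+2\pi\Z$, we have $g(\pi)=-g(0)$. The rule $g(t+\pi)=-g(t)$ thus extends $g$ to a $2\pi$-periodic Lipschitz function of mean zero. Wirtinger's inequality gives $\int_0^\pi(|g'|^2-|g|^2)\ge0$, which is \eqref{eq:scalar}.
\end{proof}

\section{The Lawlor neck and its barrier}\label{sec:barrier}

Let $n\ge3$. For $\rho_1,\dots,\rho_n>0$ and $s\in\R$, set
\[
 w(s):=\bigg(\frac{\prod_k(1+s^2/\rho_k)-1}{s^2}\bigg)^{-1/2},\qquad
 \psi_j(s):=\int_{-\infty}^s\frac{w(t)\,dt}{\rho_j+t^2},\qquad
 \gamma_j(s):=\sqrt{\rho_j+s^2}\,e^{i\psi_j(s)} .
\]
The function $w$ is smooth and positive on $\R$, and $w=O(|s|^{1-n})$ at infinity. Lawlor \cite{Lawlor} (see also \cite{IJS}) showed that the $\rho_j$ can be chosen so that $\psi_j(+\infty)=\phi_j$ for all $j$, and that
\[
 \cL:=\big\{(\gamma_1(s)u_1,\dots,\gamma_n(s)u_n):s\in\R,\ u\in\Sph^{n-1}\big\}
\]
is then a properly embedded special Lagrangian copy of $\R\times\Sph^{n-1}$. Oriented by $\varphi$, it has blow-down $[P]+[Q]$. We fix one such $\cL$. The Lawlor necks are its dilates $\lambda\cL$, $\lambda>0$.

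Write $\gamma_j=a_j+(\cot\phi_j+i)b_j$ as in \eqref{eq:xy}, and let $a:=\diag(a_j)$, $b:=\diag(b_j)$. In the coordinates $(x,y)$ we have $\cL=\{(a(s)u,b(s)u)\}$. The monotonicity of $b_j$ in the next lemma was observed in \cite[Section 4]{LW}.

\begin{lemma}\label{lem:profile}
For each $j$ we have $a_j'<0<b_j'$ and $a_jb_j'-a_j'b_j=w$. Both $a_j$ and $b_j$ map $\R$ onto $(0,\infty)$.
\end{lemma}

\begin{proof}
Differentiation gives $\bar\gamma_j\gamma_j'=s+iw$. Taking imaginary parts, $a_jb_j'-a_j'b_j=w$.

At $u=e_j$ the tangent plane of $\cL$ is spanned by $\gamma_j'e_j$ and the vectors $\gamma_ke_k$, $k\ne j$. It is special Lagrangian, so $\arg\gamma_j'+\sum_{k\ne j}\psi_k\in\pi\Z$. The continuous branch $\arg\gamma_j'=\psi_j+\arg(s+iw)$ tends to $\pi$ as $s\to-\infty$. Therefore
\begin{equation}\label{eq:arg}
 \arg\gamma_j'=\pi-\sum_{k\ne j}\psi_k\in(\phi_j,\pi),\qquad\text{while}\quad\arg\gamma_j=\psi_j\in(0,\phi_j).
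\end{equation}
The number $z_j=re^{i\theta}$ has coordinates $x_j=r\sin(\phi_j-\theta)/\sin\phi_j$ and $y_j=r\sin\theta$. So \eqref{eq:arg} gives $a_j'<0<b_j'$ and $a_j,b_j>0$. As $s\to-\infty$ we have $\psi_j=O(|s|^{-n})$, so $a_j\to\infty$ and $b_j\to0$. As $s\to+\infty$ we have $\phi_j-\psi_j=O(s^{-n})$, so $a_j\to0$ and $b_j\to\infty$.
\end{proof}

Consequently, for $x,y\ne0$, as $s$ runs through $\R$,
\begin{equation}\label{eq:monotone}
 |a(s)^{-1}x|\ \text{ increases from $0$ to $\infty$},\qquad
 |b(s)^{-1}y|\ \text{ decreases from $\infty$ to $0$},
\end{equation}
both with nowhere vanishing derivative. The two quantities agree for exactly one $s$, which depends smoothly on $(x,y)$. Call their common value $\lambda$. Then every point of $W$ is uniquely of the form
\begin{equation}\label{eq:polar}
 (x,y)=\lambda\,\big(a(s)u,\,b(s)v\big),\qquad\lambda>0,\ \ s\in\R,\ \ u,v\in\Sph^{n-1},
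\end{equation}
and this identifies $W$ diffeomorphically with $(0,\infty)\times\R\times\Sph^{n-1}\times\Sph^{n-1}$. For $c>0$, the neck $c\cL$ is the set $\{\lambda=c,\ u=v\}$.

On a bounded subset of $\{\lambda\ge c\}$, the parameter $s$ is bounded, so $|x|$ and $|y|$ are bounded away from zero. Hence setting $\lambda:=0$ on $P\cup Q$ extends $\lambda$ continuously to $\C^n$.

\begin{proposition}[The barrier]\label{prop:barrier}
There is a function $H\in C^\infty(W)$ with the following properties.
\begin{enumerate}[label={\normalfont(\roman*)}]
 \item $H(a(s)u,b(s)v)=\sum_ja_j(s)b_j(s)(u_j-v_j)^2$ for all $s\in\R$ and $u,v\in\Sph^{n-1}$.
 \item For every $\eps>0$ there is $\delta>0$ such that $H<\eps$ wherever $0<|x||y|<\delta$.
 \item $\tr_E\nabla^2H\ge0$ on $W$ for every special Lagrangian plane $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f(s):=\int_{-\infty}^sw$ and $\Lambda:=f(+\infty)$. These are finite because $n\ge3$. For $x,y\neq0$ define
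\[
 U(x):=\min_{s\in\R}\bigg(\sum_j\frac{b_j(s)}{a_j(s)}\,x_j^2-f(s)\bigg),\qquad
 V(y):=\min_{s\in\R}\bigg(\sum_j\frac{a_j(s)}{b_j(s)}\,y_j^2+f(s)\bigg),
\]
and put
\[
 H(x,y):=U(x)+V(y)-2x\cdot y .
\]
By Lemma~\ref{lem:profile}, the $s$-derivatives of the two brackets are $w\,(|a^{-1}x|^2-1)$ and $w\,(1-|b^{-1}y|^2)$. By \eqref{eq:monotone}, the minima are attained exactly where $|a(s)^{-1}x|=1$ and $|b(s)^{-1}y|=1$ respectively. These minimizers depend smoothly on $x$ and $y$, so $H$ is smooth.

(i) At $(x,y)=(a(s)u,b(s)v)$, both minima are attained at the same parameter $s$. The terms $f(s)$ cancel, and $H=\sum_ja_jb_j(u_j^2+v_j^2-2u_jv_j)$.

(ii) Letting $s\to-\infty$ in the first bracket and $s\to+\infty$ in the second gives $U\le0$ and $V\le\Lambda$ everywhere. Testing the minima with an arbitrary fixed $s$ gives
\[
 \limsup_{x\to0}U(x)\le-\sup f=-\Lambda,\qquad\limsup_{y\to0}V(y)\le\inf f=0 .
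\]
So $U+V<\eps/2$ as soon as $\min\{|x|,|y|\}$ is small enough. Together with $|x\cdot y|\le|x||y|$, this proves (ii).

(iii) The $s$-derivatives vanish at the minimizers, so $DU(a(s)u)=2b(s)u$ and $DV(b(s)u)=2a(s)u$ for unit vectors $u$. In other words,
\[
 \cL=\{x\neq0,\ 2y=DU(x)\}=\{y\neq0,\ 2x=DV(y)\}.
\]
In particular, every tangent plane $L$ of $\cL$ is transverse to both $Q$ and $P$. The functions $\alpha(P,L)$ and $\alpha(L,Q)$ on $\cL$ are thus continuous with values in $\pi\Z$, hence constant. Along $u=e_1$, \eqref{eq:arg} shows that $L\to Q$ as $s\to+\infty$ and $L\to P$ as $s\to-\infty$. Therefore
\begin{equation}\label{eq:index}
 \alpha(P,L)=\alpha(L,Q)=\alpha(P,Q)=\pi .
\end{equation}

Now fix $(x,y)\in W$, and let $A:=\frac12D^2U(x)$ and $B:=\frac12D^2V(y)$. Write vectors as $(\dot x,\dot y)$. The planes $L:=\{\dot y=A\dot x\}$ and $L':=\{\dot x=B\dot y\}$ are tangent planes of $\cL$, in general at different points. From the splittings
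\[
 (\dot x,\dot y)=(\dot x,A\dot x)+(0,\dot y-A\dot x)=(\dot x-B\dot y,0)+(B\dot y,\dot y)
\]
we read off $q_{L,Q}=\dot x\cdot(\dot y-A\dot x)$ and $q_{P,L'}=(\dot x-B\dot y)\cdot\dot y$. The coordinates $(x,y)$ are linear, so as a quadratic form
\[
 \tfrac12\nabla^2H=\dot x\cdot A\dot x+\dot y\cdot B\dot y-2\,\dot x\cdot\dot y=-q_{L,Q}-q_{P,L'} .
\]
Property (iii) now follows from \eqref{eq:index} and Lemma~\ref{lem:trace}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The case $n=2$ was settled in Section~\ref{sec:two}, so let $n\ge3$.

\begin{Claim}\label{claim:max}
$H(z/R)\le0$ for every $z\in\spt T\cap W$ and every $R>0$.
\end{Claim}

\begin{proof}
The cycle $S:=(\eta_R)_\#T$ is stationary. By Lemma~\ref{lem:calibrated}, almost all of its tangent planes are special Lagrangian, and $|x||y|\to0$ at infinity on $\spt S$.

Fix $\eps>0$ and a smooth function $\chi$ with $\chi=0$ on $(-\infty,\eps]$ and $\chi'>0$ on $(\eps,\infty)$. By Proposition~\ref{prop:barrier}(ii), $\chi(H)$ is supported in $\{|x||y|\ge\delta\}$. So it extends smoothly by zero across $P\cup Q$, and its support meets $\spt S$ in a compact set. Stationarity with $X=\chi(H)\nabla H$ gives
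\[
 \int\Big(\chi'(H)|\nabla_SH|^2+\chi(H)\tr_S\nabla^2H\Big)\,d\|S\|=0 .
\]
Both terms are nonnegative by Proposition~\ref{prop:barrier}(iii), so $\chi'(H)\nabla_SH=0$ almost everywhere. Stationarity with $X=\chi(H)Z$ then gives $n\int\chi(H)\,d\|S\|=0$. Thus $H\le\eps$ on $\spt S\cap W$, and $\eps$ was arbitrary.
\end{proof}

Write a point $z\in\spt T\cap W$ in the form \eqref{eq:polar}, and apply Claim~\ref{claim:max} with $R=\lambda(z)$. By Proposition~\ref{prop:barrier}(i),
\[
 \sum_ja_j(s)b_j(s)(u_j-v_j)^2=H\big(z/\lambda(z)\big)\le0 .
\]
Hence $u=v$, that is, $z\in\lambda(z)\cL$.

In particular $\spt T\cap W$ lies in the smooth $(n+1)$-dimensional submanifold $\cC:=\{u=v\}$ of $W$. At $\|T\|$-almost every $z\in W$, the tangent planes of $T$ and of the neck $\lambda(z)\cL$ are two special Lagrangian planes in the tangent space of $\cC$. They share an $(n-1)$-plane, so they coincide by \eqref{eq:N}. As $\lambda$ is constant on each neck, $\nabla_T\lambda=0$ almost everywhere in $W$.

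Lemma~\ref{lem:levels}, with $h=\lambda$ and $\cL_c=c\cL$, now shows that $T=[P]+[Q]$ or $T=[c\cL]$ for some $c>0$. This proves Theorem~\ref{thm:main}. \qed

\end{document}
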